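# Stable spatial canards and the Busse balloon in reaction-diffusion systems of van der Pol type

Claude

*Autonomous unpublished manuscript*

## Abstract

We study activator-inhibitor systems of van der Pol type on the real line, with a general cubic-like nonlinearity and a small activator diffusivity $\delta^2$. When the homogeneous state lies between the two folds of the activator nullcline, we determine all stable bounded steady states. Each of them is spatially periodic, the stable periods fill exactly one closed interval, and each of these periods carries exactly one stable pattern. The patterns in the interior of the interval are nonlinearly stable. The shortest stable period is of order $\delta\log(1/\delta)$. The longest belongs to a spatial canard of a reversible folded saddle, which penetrates a distance of order $\delta^{2/3}$ into the center sheet of the critical manifold. We also prove that no small-amplitude canard is stable: uniformly through the singular Turing bifurcation, every stable nonconstant steady state contains a full transition layer. The proofs rest on a second-order, order-preserving structure that the fourth-order spatial ODE has on each level set of its first integral.

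## 1. Introduction

A Turing instability [T] creates a continuum of periodic patterns, and the stable ones form a region in parameter-wavenumber space called the Busse balloon [B]. Close to a supercritical onset, this region is described rigorously by the Eckhaus criterion, see for example [SZJV]. Far from onset, the rigorous theory has mostly treated one family of patterns in one asymptotic regime. Examples are solutions with a fixed number of transition layers [NF, N] and periodic pulse patterns [PD, RDR, DRRV]. Such results do not locate the whole balloon, and they do not exclude other stable states.

When the activator diffuses slowly, the Turing bifurcation is singular: it takes place next to a fold of the activator nullcline. Vo, Doelman and Kaper [VDK] discovered that the periodic patterns of the van der Pol PDE then include spatial canards, generated by folded singularities of the spatial ODE. The same phenomenon was found in the Brusselator [JDKV], and Jencks, Kaper and Vo [JKV] studied the existence of these canards for general kinetics with a fold. Away from onset, the evidence about their stability is numerical. Some large canards appear to be attractors, while small ones appear to be unstable.

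In this article we determine which steady states are stable for the systems

$$
u_t=\delta^2u_{xx}-f(u)+v,\qquad \tau v_t=v_{xx}+a-u,\qquad x\in\mathbb R, \tag{1.1}
$$

where $\tau>0$ and $0<\delta\ll1$. The van der Pol PDE is the case $f(u)=\frac13u^3-u$.

**Hypothesis 1.1.** The function $f$ is smooth, $f'$ has exactly two zeros $b_-<b_+$, both zeros are simple, and $\liminf_{|u|\to\infty}f'(u)>0$.

After adding a constant to $f$ and $v$, we may write $f=W'$, where $W\ge0$ vanishes exactly at two points $u_-<b_-$ and $u_+>b_+$. The outer branches of the nullcline are the saddle sheets of the critical manifold, and the middle branch is its center sheet. The homogeneous state $u=a$ has a Turing bifurcation where $f'(a)=-2\delta$.

**Definition 1.1.** A *steady state* is a bounded time-independent solution of (1.1). It is *stable* if its linearization has no $L^2(\mathbb R)$ spectrum in $\operatorname{Re}\lambda>0$. A steady state of period $X$ is *diffusively stable* if, in addition, the only spectrum on the imaginary axis is $0$, the eigenvalue $0$ is algebraically simple on $X$-periodic functions, and the Bloch eigenvalues satisfy $\operatorname{Re}\lambda\le-\theta\xi^2$ for some $\theta>0$ and all Bloch wavenumbers $|\xi|\le\pi/X$.

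By a theorem of de Rijk [R], diffusively stable states are *nonlinearly stable* in the following sense. A bounded, uniformly continuous perturbation of sufficiently small supremum norm $E_0$ gives a global solution that remains within $CE_0$ of the state, and within $CE_0(1+t)^{-1/2}$ of it after a phase modulation.

The first main result holds uniformly through the singular Turing bifurcation.

**Theorem 1.1.** *Let $a$ range over a bounded set and let $\epsilon>0$. There is a $\delta_0>0$ such that, for $0<\delta<\delta_0$ and every $\tau>0$, each stable nonconstant steady state of (1.1) satisfies $\inf u<u_-+\epsilon$ and $\sup u>u_+-\epsilon$.*

Thus all small-amplitude canards are unstable, whether or not they are periodic and however many scales they contain.

To state the other results, we put $w=v_x$ and $p=w_x=u-a$. Steady states have the first integral

$$
h=W(u)-vp+\tfrac12w^2-\tfrac12\delta^2p_x^2. \tag{1.2}
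$$

For $a\in(u_-,u_+)$ and $\sigma=\pm$, define

$$
G(p)=pf(a+p)-W(a+p),\qquad c_+=\max(a,b_+),\qquad c_-=\min(a,b_-),
$$

$$
h^\sigma=-G(c_\sigma-a)>0,\qquad h_c=\min(h^+,h^-),\qquad m_\sigma=\frac{\sqrt{f'(u_\sigma)}}{|u_\sigma-a|}.
$$

Since $G'(p)=pf'(a+p)$, the equation $G(P)=k$ has exactly one root $P_\sigma(k)$ with $\sigma(a+P-c_\sigma)\ge0$ for each $k\ge-h^\sigma$. In particular, $P_\sigma(0)=u_\sigma-a$. The slow orbits on the saddle sheets are the curves $p=P_\sigma(\frac12w^2-h)$. For $a\in(b_-,b_+)$, the orbit with $h=h^\sigma$ consists of the true and faux canards of the reversible folded saddle $(u,w)=(b_\sigma,0)$. The singular canard cycle with $h=h_c$ has period

$$
X_c=\sum_{\sigma=\pm}\int_{-\sqrt{2h_c}}^{\sqrt{2h_c}}\frac{dw}{|P_\sigma(\frac12w^2-h_c)|}.
$$

The second main result is the complete classification.

**Theorem 1.2.** *Fix $a\in(b_-,b_+)$ and $\tau>0$. For all sufficiently small $\delta>0$, there are numbers $0<X_{\min}<X_{\max}$ with the following properties.*

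1. *Every stable steady state of (1.1) is periodic and reflection symmetric, has two transition layers per period, and has minimal period in $[X_{\min},X_{\max}]$.*
2. *For each $X\in[X_{\min},X_{\max}]$ there is exactly one stable steady state of minimal period $X$, up to translation.*
3. *For $X_{\min}<X<X_{\max}$ this state is diffusively stable, and hence nonlinearly stable.*
4. *As $\delta\to0$,*

$$
X_{\min}\sim\frac{2}{\min(m_+,m_-)}\Big(\frac1{u_+-a}+\frac1{a-u_-}\Big)\,\delta\log\frac1\delta,\qquad X_{\max}\to X_c. \tag{1.3}
$$

The long-wave boundary is resolved by the core problem

$$
U''=U^2-Y^2-A,\qquad Y\in\mathbb R,\qquad |U|=O(1+|Y|). \tag{1.4}
$$

**Theorem 1.3.** *There is a least value $A_c$ of $A$ for which (1.4) has a solution. It is negative, and the solution $U_c$ at $A_c$ is unique and takes negative values. In the setting of Theorem 1.2, the pattern of period $X_{\max}$ has first integral*

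$$
h_{\max}=\min_{\sigma}\big\{h^\sigma+|A_c|\gamma_\sigma\delta^{4/3}\big\}+o(\delta^{4/3}),\qquad \gamma_\sigma=\Big(\frac{|b_\sigma-a|^5}{2|f''(b_\sigma)|}\Big)^{1/3}. \tag{1.5}
$$

*If $\sigma$ attains the minimum, then near the middle of the corresponding slow segment $\sigma(u-b_\sigma)$ converges to $U_c$, after it and $x$ are rescaled by constant multiples of $\delta^{2/3}$. In particular, there are nonlinearly stable patterns whose slow segments cross the fold onto the center sheet.*

The stable family persists through the Turing point and beyond it.

**Theorem 1.4.** *Fix $\tau>0$, let $a$ range over a compact subset of $(u_-,u_+)$, and let $\epsilon>0$ be small. For all sufficiently small $\delta$, there is an $h_{\min}=o(1)$ such that the stable nonconstant steady states with $h\le h_c-\epsilon$ are as follows. Up to translation there is exactly one for each $h\in[h_{\min},h_c-\epsilon]$, and there is none for $h<h_{\min}$. All are periodic, and those with $h>h_{\min}$ are nonlinearly stable.*

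To our knowledge, Theorem 1.2 is the first classification of all stable bounded steady states of a Turing system far from onset. It assumes neither periodicity nor any bound on the spacing of the layers.

Several earlier works are closely related. The steady states of (1.1) are the critical points of the one-dimensional Ohta-Kawasaki energy. Periodicity of its minimizers on bounded intervals, whose period is of order $\delta^{1/3}$, was proved in [M, RW, CO]. The relation between stability and the second variation is known for skew-gradient systems [Y]. Kolokolnikov, Ward and Wei [KWW] derived (1.4) by matched asymptotics as the core problem for the splitting of mesas, analyzed its fold, and computed $A_c\approx-1.466$. Theorem 1.3 shows rigorously that this fold is the stability boundary of the PDE (1.1). Formal asymptotics in [KEW] showed that exponentially small layer interactions destabilize closely packed mesas in the Brusselator.

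We also use three ideas from elsewhere. Testing the linearization with a second derivative of the solution is due to Laugesen and Pugh [LP], for thin film equations. The decomposition into monotone laps, with the variable $|w_x|^{3/2}$ and a recurrence for the turning points, is used by Van den Berg and Vandervorst [BV] for second-order Lagrangians. Uniqueness of stable solutions for convex nonlinearities is classical in elliptic theory, see for example [CR]. The main work here is to show that the lap problem is convex at exactly the two places where stability can be lost.

The proofs use the variational structure of (1.1), so they do not cover the Gierer-Meinhardt or Brusselator kinetics. When $a$ is asymptotically close to a fold or lies outside $(b_-,b_+)$, we do not classify the large-amplitude states with $h>h_c-\epsilon$.

The remaining sections are arranged as follows. Section 2 develops the theory of the second variation, and Section 3 proves Theorem 1.1. Section 4 decomposes stable states into laps. Sections 5 and 6 treat short and long waves, and Section 7 returns to the spectrum of the PDE. Sections 8 and 9 complete the proofs of Theorems 1.2–1.4, and Section 10 gives the constants for the van der Pol PDE. The appendices contain the a priori bounds and the estimates for single laps.

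Throughout, $c$ and $C$ are positive constants independent of $\delta$. The symbol $o(1)$ refers to $\delta\to0$ and is uniform over the steady states under discussion.

## 2. The Spatial ODE and its Second Variation

### 2.1 The quadratic form

Steady states satisfy $\delta^2u''=f(u)-v$, $v'=w$ and $w'=p$. Eliminating $v$, by differentiation and by (1.2) respectively, gives

$$
\delta^2u'''=f'(u)u'-w, \tag{2.1}
$$

$$
\delta^2\big(pp''-\tfrac12p'^2\big)=G(p)-K(w),\qquad K(w)=\tfrac12w^2-h. \tag{2.2}
$$

With $L=-\delta^2\partial_x^2+f'(u)$, the eigenvalue problem for (1.1) is

$$
(L+\lambda)\phi=\chi,\qquad \tau\lambda\chi=\chi''-\phi. \tag{2.3}
$$

Define

$$
Q(\psi)=\int\big(\delta^2\psi''^2+f'(u)\psi'^2+\psi^2\big)\,dx,\qquad \mathcal A\psi=-(L\psi')'+\psi.
$$

We write $Q(\cdot,\cdot)$ for the bilinear form, and call the state *$Q$-stable* if $Q\ge0$ on $H^2(\mathbb R)$. Differentiating (2.1) gives $\mathcal Ap=0$ and $\mathcal Au'=(f''(u)u'^2)'$. Expanding the squares gives the identity

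$$
Q(g\psi)=Q(\psi,g^2\psi)+\int\Big(f'(u)g'^2\psi^2+\delta^2\big[(g''\psi+2g'\psi')^2-2g'^2\psi\psi''\big]\Big)dx. \tag{2.4}
$$

**Lemma 2.1.** *Every stable steady state is $Q$-stable.*

*Proof.* A number $\lambda>0$ is in the spectrum exactly when the self-adjoint operator

$$
T(\lambda)=\lambda+L+(\tau\lambda-\partial_x^2)^{-1}
$$

is not invertible. If $Q(\psi)<0$, then $\langle T(\lambda)\psi',\psi'\rangle\le\lambda\|\psi'\|^2+Q(\psi)<0$ for small $\lambda$. The bottom of the spectrum of $T(\lambda)$ is continuous in $\lambda$ and positive for large $\lambda$. Hence it vanishes at some $\lambda>0$. $\square$

### 2.2 Jacobi fields

In this subsection the zeros of $p$ are assumed to be simple. A variation of the steady state changes $w$ by a solution $\psi$ of $\mathcal A\psi=0$, and changes $v$ by $L\psi'$. Put

$$
\mathcal B(\psi_1,\psi_2)=\delta^2\psi_1''\psi_2'+(L\psi_1')\psi_2,\qquad \omega(\psi_1,\psi_2)=\mathcal B(\psi_1,\psi_2)-\mathcal B(\psi_2,\psi_1).
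$$

On an interval where $\mathcal A\psi_1=0$, the contribution to $Q(\psi_1,\psi_2)$ is the increment of $\mathcal B(\psi_1,\psi_2)$. Therefore $\omega$ is constant on pairs of solutions. By (1.2), $\omega(p,\psi)$ is the variation of $h$.

A *Jacobi field* is a solution with $\omega(p,\psi)=0$, taken modulo the translation mode $p$. Jacobi fields form a two-dimensional space. Each is determined by its *normal displacement*

$$
\eta=p\psi'-p'\psi,
$$

and $(\eta,\eta')$ are coordinates on this space at any point where $p\ne0$. Choosing representatives that vanish at such a point, we find

$$
\delta^2(\eta_1'\eta_2-\eta_1\eta_2')=p^2\,\omega(\psi_1,\psi_2). \tag{2.5}
$$

So the ratio of two independent normal displacements is strictly monotone wherever the denominator does not vanish.

Suppose that $\psi\in H^2_{\rm loc}$ equals a multiple of $p$ on each side of a compact interval. Set $\widetilde Q(\psi)=Q(\psi,g\psi)$, where $g$ is a cutoff equal to one on that interval. This is independent of $g$ because $\mathcal Ap=0$. Using cutoffs of width $R\to\infty$ in (2.4), we see that $Q$-stability implies $\widetilde Q\ge0$.

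A *broken Jacobi field* consists of finitely many Jacobi fields on consecutive intervals, the first and last being zero, such that $\eta$ is continuous. Adding multiples of $p$ to the pieces makes it a $C^1$ function $\psi$. Then $\widetilde Q(\psi)$ is the sum of $\mathcal B(\Delta,\psi)$ over the breaks, where $\Delta$ is the left piece minus the right piece. At a break, $\Delta=\Delta'=0$, and $\omega(p,\Delta)=0$ reads $\delta^2p'\Delta''+pL\Delta'=0$. Hence a break contributes

$$
\frac{\delta^2}{p^2}\,\eta\,(\eta'_{\rm left}-\eta'_{\rm right})\quad\text{if }p\neq0,\qquad\quad (L\Delta')\,\psi\quad\text{if }p=0. \tag{2.6}
$$

### 2.3 A stability criterion for mesa patterns

A *mesa pattern* is a steady state with $w=p'=0$ at $x=0$ and $x=\ell$, with $p(0)>0>p(\ell)$, and with a single, simple zero of $p$ in between. By reversibility, it is even about both points and has period $X=2\ell$. Let $\eta_1$ and $\eta_2$ be the normal displacements with $(\eta,\eta')(0)=(1,0)$ and $(0,1)$.

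**Lemma 2.2.** *A mesa pattern is $Q$-stable if and only if*

$$
\eta_1>0\ \text{ on }[0,\ell],\qquad \eta_1'(\ell)\ge0. \tag{2.7}
$$

*Suppose that (2.7) holds with $\eta_1'(\ell)>0$. Then there is a $\theta>0$ such that, over one period, $Q(\psi)\ge\theta\xi^2\|\psi\|^2$ for all functions of Bloch wavenumber $\xi$. For $\xi=0$, $Q$ vanishes only on multiples of $p$.*

*Proof.* Assume $Q$-stability. If $\eta_1$ vanishes at $x_0\in(0,\ell]$, restrict it to $[-x_0,x_0]$ and extend it by zero. By (2.6), this broken field has $\widetilde Q=0$. A null vector of a nonnegative form solves $\mathcal A\psi=0$ on all of $\mathbb R$, so it is a multiple of $p$, which is a contradiction. If $\eta_1'(\ell)<0$, repeat $\eta_1|_{[-\ell,\ell]}$ many times and join it to zero on two short end intervals. Each interior break makes the same negative contribution, so $\widetilde Q<0$. This proves (2.7).

Conversely, assume (2.7). By (2.5), $\eta_2>0$ on $(0,\ell]$ and $\eta_2'(\ell)>0$. Thus the transfer matrix $M$ of $(\eta,\eta')$ from $0$ to $\ell$ has positive determinant and positive entries, except that $M_{21}=\eta_1'(\ell)$ may vanish. By reversibility, the monodromy matrix is

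$$
\frac1{\det M}\begin{pmatrix}M_{22}&M_{12}\\M_{21}&M_{11}\end{pmatrix}M.
$$

It has determinant one, nonnegative entries, and trace $2+4M_{12}M_{21}/\det M$. So it has a nonnegative eigenvector with positive first entry and eigenvalue $\nu\ge1$, and $\nu>1$ if $M_{21}>0$. The corresponding displacement $\eta_*$ is positive on $[0,\ell]$ and at $2\ell$. It is also positive on $[\ell,2\ell]$, because its ratio with the reflection of $\eta_1$ is monotone there. Hence $\eta_*>0$ on $\mathbb R$.

We now use Jacobi's classical factorization. Let $D$ be the monic second-order operator that annihilates $p$ and $\psi_*$. Its coefficients are smooth and periodic, since the Wronskian $\eta_*$ does not vanish. The operator $\mathcal A-\delta^2D^*D$ is symmetric and of order at most two, so it has the form $-(\alpha\psi')'+\beta\psi$. The Lagrange brackets of both $\mathcal A$ and $D^*D$ vanish on the pair $p,\psi_*$. Therefore $\alpha\eta_*=0$, so $\alpha=0$, and then $\beta=0$. This gives $Q(\psi)=\delta^2\|D\psi\|^2\ge0$.

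Finally, $D$ has Floquet multipliers $1$ and $\nu$. If $\nu>1$, its periodic kernel is spanned by $p$. Variation of constants then gives $\|\psi\|\le{\rm const}\,|\xi|^{-1}\|D\psi\|$ for $\xi\ne0$. $\square$

We call a $Q$-stable mesa pattern *strict* if $\eta_1'(\ell)>0$, and *marginal* otherwise.

Start an orbit with $w=p'=0$, $p=p_0$ and first integral $h$, and let $\Theta(p_0,h)$ be the value of $p'$ at the next zero of $w$. Near a mesa pattern, the zeros of $\Theta$ are mesa patterns, and

$$
\eta_1'(\ell)=p(\ell)\,\Theta_{p_0}/p_0. \tag{2.8}
$$

By the implicit function theorem, a strict pattern continues smoothly to strict patterns for all nearby $h$.

## 3. Proof of Theorem 1.1

**Lemma 3.1.** *For bounded $a$ and small $\delta$, all steady states satisfy $|u|+|v|+|w|+\delta|u'|\le C$.*

The proof is in Appendix A. It follows that any sequence of steady states with $\delta_n\to0$, and any points $x_n$, have a subsequence along which $u_n(x_n+\delta_n\zeta)$ converges in $C^2_{\rm loc}$. The limit is a bounded solution of $U''=f(U)-v_0$ with $v_0$ constant. We call it a *fast limit*. A *kink* is a heteroclinic orbit between $u_-$ and $u_+$ with $v_0=0$.

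**Lemma 3.2.** *A fast limit of $Q$-stable states satisfies*

$$
\int\big(\varphi'^2+f'(U)\varphi^2\big)\,d\zeta\ge0\qquad\text{for all }\varphi\in H^1(\mathbb R). \tag{3.1}
$$

*It is either a kink or a constant with $f'(U)\ge0$.*

*Proof.* Testing $Q$ with $\Psi((x-x_n)/\delta_n)$ gives (3.1) for $\varphi=\Psi'$, that is, for test functions of mean zero. Any test function can be given mean zero by subtracting a wide, flat bump of arbitrarily small $H^1$ norm. This proves (3.1).

Suppose $U'(\zeta_0)=0$. Cut off $U'\mathbf 1_{\zeta>\zeta_0}$ at distance $R$. The value of the form (3.1) on this function is $O(1/R)$, while its pairing with a fixed test function $\varphi$ is $-U''(\zeta_0)\varphi(\zeta_0)$. The Cauchy-Schwarz inequality gives $U''(\zeta_0)=0$. Hence $U$ is constant or strictly monotone.

In the monotone case, both limits of $U$ are zeros of $f-v_0$ with $f'\ge0$, so they lie on different outer branches. They also have equal values of $W(u)-v_0u$. The difference of these two values is strictly monotone in $v_0$, so $v_0=0$. $\square$

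**Proposition 3.1.** *There is an $r_0>0$ such that, for $\delta\le r_0$ and $b\in\{b_-,b_+\}$, no nonconstant steady state with $\sup|u-b|\le r_0$ is $Q$-stable.*

*Proof.* Let $\mu=\sup|f'(u)|=O(r_0)$. For $0<\varsigma\le1$, put

$$
\vartheta=e^{-\varsigma\sqrt{1+x^2}},\qquad [F]=\int\vartheta^2F\,dx,\qquad \|F\|_4=[F^4]^{1/4},\qquad N=\|u'\|_4.
$$

The number $N$ stays bounded away from zero as $\varsigma\to0$. Integration by parts gives

$$
\|F'\|_4^2\le C\|F\|_4\big(\|F''\|_4+\|F\|_4\big). \tag{3.2}
$$

Write (2.1) as $w=f'(u)w''-\delta^2w''''$, multiply by $\vartheta^2w^3$, and integrate the last term by parts twice. With (3.2), this yields

$$
\|w\|_4^4\le\mu N\|w\|_4^3+C\delta^2N\|w\|_4^2\,(N+\|w\|_4).
$$

Hence $\|w\|_4\le C(\mu+\delta)N$. By (2.1) and (3.2),

$$
\delta^2\|u'''\|_4\le C(\mu+\delta)N,\qquad \|u''\|_4\le C\delta^{-1}N. \tag{3.3}
$$

Now let $\varsigma\to0$ with $\delta$ fixed. Since $[1]=O(1/\varsigma)$, Hölder's inequality shows that two kinds of terms are $o(N^4)$: those with a factor $\varsigma$ and at least three factors from $u',u'',u'''$, and those with a factor $\varsigma^2$ and at least two such factors. In particular,

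$$
[u'^2u''^2]=-\tfrac13[u'^3u''']+o(N^4). \tag{3.4}
$$

Let $g=1+k(u-b)$, with $k$ a constant. We apply (2.4) to the product of $\vartheta g$ and $u'$. Two integrations by parts give

$$
\int\vartheta^2g^2u'\,\mathcal Au'=-\big[f''u'^2(g^2u')'\big]+o(N^4)=\big[(\tfrac13f'''g^2-\tfrac43kf''g)\,u'^4\big]+o(N^4).
$$

Therefore

$$
Q(\vartheta gu')=\big[(\tfrac13f'''g^2-\tfrac43kf''g+k^2f')\,u'^4\big]+k^2\delta^2\big[9u'^2u''^2-2u'^3u'''\big]+o(N^4).
$$

Because $f''(b)\ne0$, we can choose $k$ so that $\frac13f'''(b)-\frac43kf''(b)=-1$. By (3.3) and (3.4),

$$
Q(\vartheta gu')\le(-1+Cr_0)N^4+o(N^4),
$$

which is negative for small $r_0$ and $\varsigma$. $\square$

*Proof of Theorem 1.1.* By Lemma 2.1, it suffices to show that every sequence of nonconstant $Q$-stable states with $\delta\to0$ has a kink among its fast limits. Suppose not, and pass to a subsequence with $a\to a_0$.

By Lemma 3.2 and continuity, $u$ stays within $o(1)$ of one closed outer branch, say $[b_+,\infty)$, and $f(u)-v=o(1)$. Thus $u=\iota(v)+o(1)$, where $\iota$ is the inverse of $f$ on that branch, extended by a constant to a continuous nondecreasing function. Evaluating $v''=u-a$ at approximate extrema of $v$ gives

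$$
\iota(\sup v)\le a+o(1),\qquad \iota(\inf v)\ge a-o(1).
$$

Hence $u\to a_0\ge b_+$ uniformly.

If $a_0=b_+$, this contradicts Proposition 3.1. If $a_0>b_+$, then $f'(u)>0$. For a cutoff $g$ of width $R$, identity (2.4) gives $\int g^2p^2\le Q(gp)=O(1/R)$. So $p\equiv0$, which is again a contradiction. $\square$

## 4. Layers, Laps, and Turns

From now on we work in one of two cases.

- **Case A:** $a\in(b_-,b_+)$ is fixed, and $h$ is unrestricted.
- **Case B:** $a$ lies in a compact subset of $(u_-,u_+)$, and $h\le h_c-\epsilon$, where $0<\epsilon<h_c/2$.

We extend $P_\sigma$ by a constant to $k<-h^\sigma$.

### 4.1 The structure of stable states

**Lemma 4.1.** *Every nonconstant $Q$-stable state has the following properties.*

1. *The zeros of $p$ are simple and form a sequence $x_j$, $j\in\mathbb Z$, with $\delta\ll x_{j+1}-x_j\le C$. The fast limits at the $x_j$ are kinks, and $K(w(x_j))=o(1)$.*
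2. *At points whose distance from the $x_j$ is much larger than $\delta$, we have $|p|\ge c$, $K(w)\ge-h^\sigma-o(1)$ and $p=P_\sigma(K(w))+o(1)$, where $\sigma=\operatorname{sign}p$.*

*Proof.* By (1.2), $K=0$ on a kink. By (2.2), $G(p)=K\ge-h$ on a constant fast limit.

We claim that a constant limit satisfies $\sigma(U-c_\sigma)\ge0$ for one choice of $\sigma$, and has $p\ne0$. In Case A this is the condition $f'(U)\ge0$. In Case B, the inequality $G(p)\ge-h_c+\epsilon$ keeps those constant limits that lie outside $[c_-,c_+]$ a fixed distance from this interval. In the $(u,\delta u')$ plane, the segment $[c_-,c_+]\times\{0\}$ is therefore separated from these limits and from the kinks. The orbit is connected, and it comes close to a kink by the proof of Theorem 1.1. So it never approaches this segment, and the claim follows.

Consequently $p$ is small only inside kinks, which cross $u=a$ once and transversely. Finally, $w$ is bounded and $|w'|=|p|\ge c$ away from the kinks. Hence the gaps between zeros are bounded. $\square$

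We call the $x_j$ *turning points* and the intervals between them *laps*. A lap has *type* $\sigma=\operatorname{sign}p$. On such a lap we replace $w$ and $v$ by the *oriented* variables $\sigma w$ and $\sigma v$. The oriented $w$ then increases from $-z_j$ to $z_{j+1}$, where $z_j=-\operatorname{sign}(p'(x_j))\,w(x_j)$.

Take the oriented $w$ as the independent variable, and put $\rho=|p|^{3/2}$. Then (2.2) becomes the scalar equation

$$
\delta^2\rho_{ww}=n(\rho,K(w)),\qquad n(\rho,k)=\tfrac32\big(G(\sigma\rho^{2/3})-k\big)\rho^{-5/3}. \tag{4.1}
$$

On the slow curve $\bar\rho(k)=|P_\sigma(k)|^{3/2}$, we have $n=0$ and $n_\rho=f'(a+P_\sigma)/P_\sigma^2$. In Case A, $n_{\rho\rho}>0$ at the fold, because $G''=(b_\sigma-a)f''(b_\sigma)>0$ there.

Inside a lap, Jacobi fields correspond to solutions of $\delta^2y_{ww}=n_\rho y$ through $\eta=\frac23\rho^{1/3}y$. At a turning point, $\eta=|p'|\dot z$, where a dot denotes a variation. Formula (2.6) now reads as follows. A break inside a lap contributes

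$$
\tfrac49\delta^2\,y\,(y_{w,\rm left}-y_{w,\rm right}). \tag{4.2}
$$

A break at a turning point contributes $\dot z$ times the sum of the variations of the two oriented values of $v$.

We call a state *normalized* if $x_0=0$ and $p'(0)>0$. If $u$ is normalized and $Q$-stable, then so are $u(\cdot+x_2)$ and $u(x_1-\cdot)$, with the same $h$. Hence **if there is only one normalized $Q$-stable state for a given $h$, it is a translate of a mesa pattern.**

### 4.2 Laps close to the kink level

Put $s=(w+z_0)/\delta$, and let $V_\sigma(k)=\sigma f(a+P_\sigma(k))$. Then $V_\sigma(0)=0$ and $V_\sigma'=1/|P_\sigma|$. We write $\partial=\partial_{z_0}-\partial_{z_1}$ for differentiation at fixed $z_0+z_1$.

**Proposition 4.1.** *There are constants $\kappa_0,S_0,s_*>0$ such that the following holds for small $\delta$. Let $z_0,z_1,h$ be bounded, with*

$$
S=\frac{z_0+z_1}{\delta}\ge S_0,\qquad \kappa=\max_{[-z_0,z_1]}|K|\le\kappa_0 .
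$$

*There is a smooth, reflection-invariant family of laps of type $\sigma$ from $-z_0$ to $z_1$. It contains every lap of a $Q$-stable state with such data. Let $\mathcal V_\sigma(z_0,z_1,h)$ be the oriented value of $v$ at the initial point. Put $t=\delta\,\partial_{z_1}\mathcal V_\sigma$ and $e=\kappa+S^{-1}+\delta$.*

1. *As $\delta\to0$ and $S\to\infty$, we have $\mathcal V_\sigma-V_\sigma(K(z_0))\to0$ and $\partial_h\mathcal V_\sigma+V_\sigma'(K(z_0))\to0$. Moreover $c\le-\partial_h\mathcal V_\sigma\le C$, and*
$$
\partial\mathcal V_\sigma=-z_0\,\partial_h\mathcal V_\sigma+O(\delta),\qquad \partial^2\mathcal V_\sigma=-\partial_h\mathcal V_\sigma+O(z_0^2+z_1^2+\delta^2).
$$
2. *The function $t$ is negative and symmetric in $z_0,z_1$, and*
$$
\log|t|=-(m_\sigma+O(e))S,\qquad \delta\,\partial_{z_1}\log|t|=-m_\sigma+O(e),\qquad \partial\log|t|=O(S).
$$
3. *For $s\le s_*$ the lap is close to a kink. For $s_*\le s\le S-s_*$ we have $n_\rho\ge c$, and the Jacobi field with $\dot z_0=0$ and $\dot{\mathcal V}_\sigma=-1$ has $y>0$ and $y_s>0$.*

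The proof is in Appendix B. Two laps that meet at a turning point have the same $p'$ there, by (1.2). So they form a steady state exactly when their values of $v$ agree. If $\sigma_j$ is the type of the lap $(x_j,x_{j+1})$, this condition is

$$
F_j(z):=\mathcal V_{\sigma_j}(z_j,z_{j+1},h)+\mathcal V_{\sigma_{j-1}}(z_j,z_{j-1},h)=0. \tag{4.3}
$$

The matrix $DF$ is symmetric and tridiagonal, with negative off-diagonal entries $t/\delta$. The broken Jacobi field with finitely supported displacements $\dot z_j$ has

$$
\widetilde Q=\langle DF\,\dot z,\dot z\rangle. \tag{4.4}
$$

Fix a small $z_*>0$ with $2z_*^2<\min(\kappa_0,h_c)$, and put $h_*=z_*^2/4$.

**Lemma 4.2.** *A nonconstant $Q$-stable state with $h\ge h_*$ has $z_j=\sqrt{2h}+o(1)$ for all $j$, and $h\le h_c+o(1)$.*

*Proof.* Lemma 4.1 gives $|z_j|=\sqrt{2h}+o(1)$. Suppose $z_j<0$. Since $z_j+z_{j\pm1}>0$, the variable $w$ changes by $o(1)$ on the two adjacent laps, and $K=o(1)$ on them. By Proposition 4.1,

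$$
\partial F_j/\partial z_j=\sum_\sigma(\partial\mathcal V_\sigma+t_\sigma/\delta)\le cz_j+O(\delta)<0.
$$

This contradicts (4.4). So every lap contains $w=0$, and Lemma 4.1(2) at that point gives $h\le h^\sigma+o(1)$ for both types. $\square$

### 4.3 Turns

Fix a small $w_*>0$ with $w_*^2<h_*/4$, and with $w_*^2<\epsilon$ in Case B. For $h\ge h_*$, we cut each lap at $w=\pm w_*$. The part $|w|\le w_*$ is its *core*. The piece between two consecutive cores is a *turn*.

**Proposition 4.2.** *Let $h_*\le h\le h_c+w_*^2/10$, and let $r_\pm$ lie in fixed small intervals about the values of $\bar\rho(K(w_*))$ for the two types. There is a smooth family of turns with $\rho=r_\sigma$ at the end of type $\sigma$. It contains the turns of $Q$-stable states, and all nearby turns. Let $\Phi_\sigma(r_+,r_-,h)$ be $\delta^2$ times the $w$-derivative of $\rho$ at the end of type $\sigma$, in the direction pointing out of the turn. Then*

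$$
\partial_{r_\sigma}\Phi_\sigma\ge c\delta,\qquad -e^{-c/\delta}\le\partial_{r_-}\Phi_+=\partial_{r_+}\Phi_-\le0,
$$

*and all derivatives of $\Phi_\sigma$ of order at most two are $O(\delta^{-C})$.*

This is also proved in Appendix B.

## 5. Short Waves

Here $h\le h_*$. By Lemma 4.1, a nonconstant $Q$-stable state then has $|h|\le z_*^2$, $|z_j|\le z_*$ and $z_j+z_{j+1}\gg\delta$. So it solves (4.3), and $DF\ge0$.

**Lemma 5.1.** *If $z_*$ is small and $S_0$ is large, then on the convex set $|z_0|,|z_1|\le z_*$, $S\ge S_0$, the second derivative of $\mathcal V_\sigma$ in any direction $(d_0,d_1)$ is at least $cd_0^2$.*

*Proof.* With $\dot S=(d_0+d_1)/\delta$, this derivative equals

$$
d_0^2\,\partial^2\mathcal V_\sigma+2d_0\dot S\,\partial t+\dot S^2\,\delta\,\partial_{z_1}t.
$$

By Proposition 4.1, $\partial^2\mathcal V_\sigma\ge c$, $\delta\,\partial_{z_1}t\ge c|t|$ and $|\partial t|\le CS|t|$. The mixed term is absorbed because $S^2|t|$ is small. $\square$

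**Proposition 5.1.** *For each $h\le h_*$ there is at most one normalized $Q$-stable state.*

*Proof.* Let $z$ and $\tilde z$ be two such states, and put $d=\tilde z-z$ and $d^+=\max(d,0)$. At an index with $d_j>0$, Lemma 5.1 and the sign of the off-diagonal entries give

$$
0=F_j(\tilde z)\ge(DF(z)d)_j+cd_j^2\ge(DF(z)d^+)_j+cd_j^2.
$$

Let $\theta_j=e^{-|j|/R}$. Multiplying by $\theta_j^2d_j^+$ and summing, we obtain

$$
c\sum_j\theta_j^2(d_j^+)^3\le-\langle DF\,\theta d^+,\theta d^+\rangle+\sum_j\frac{|t_j|}{\delta}(\theta_j-\theta_{j+1})^2d_j^+d_{j+1}^+\le\frac C{\delta R}.
$$

Letting $R\to\infty$ gives $d\le0$. Exchanging the two states gives $d=0$. $\square$

**Proposition 5.2.** *There is an $h_{\min}=o(1)$ such that a nonconstant $Q$-stable state with first integral $h\le h_*$ exists exactly when $h\ge h_{\min}$. It is strict for $h>h_{\min}$. At $h_{\min}$ its period satisfies the first formula in (1.3).*

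*Proof.* By Proposition 5.1, such a state is a mesa pattern, so all the $z_j$ equal one number $z$. Equation (4.3) becomes $F(z,h):=\sum_\sigma\mathcal V_\sigma(z,z,h)=0$. Testing (4.4) with long constant sequences shows that $F_z\ge0$ is necessary for $Q$-stability. With $S=2z/\delta$, Proposition 4.1 gives

$$
F_z=-zF_h+O(\delta)-\frac2\delta\big(|t_+|+|t_-|\big),\qquad -F_h\ge c. \tag{5.1}
$$

Thus $F_z<0$ for $S_0\le S\le\sqrt{\log(1/\delta)}$, and $F_z>0$ for $S\ge C\log(1/\delta)$.

For $S\ge\sqrt{\log(1/\delta)}$ and $z\le z_*$, we have $F=\sum_\sigma V_\sigma(\frac12z^2-h)+o(1)$. So the zero set of $F$ is a graph $h=\mathfrak h(z)=\frac12z^2+o(1)$, and $\mathfrak h'=-F_z/F_h$. At a critical point, $\mathfrak h''=-F_{zz}/F_h>0$ by Lemma 5.1. Hence $\mathfrak h$ has exactly one critical point $z_{\min}$, and $F_z\ge0$ on the graph exactly when $z\ge z_{\min}$. Put $h_{\min}=\mathfrak h(z_{\min})$.

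We next verify (2.7) when $F_z\ge0$. Consider the Jacobi field obtained by applying $\delta\,\partial_z$ to the symmetric laps of type $+$. It is even about the middle of the lap. At the turning point it has $\dot z=\delta$ and $\dot v=o(1)$. On the parts $s\le s_*$ of both adjacent laps, it is therefore close, in the variable $x/\delta$, to a pure translation of $w/\delta$. There $\eta=\delta|p'|+o(1)>0$.

On the rest of the $+$ lap, the field stays positive by the maximum principle, since $n_\rho>0$ and $y_s=0$ in the middle. On the $-$ lap, it is the sum of the analogous even field and $\delta F_z$ times the field in Proposition 4.1(3). So it is positive up to the middle of that lap, and its slope there has the sign of $F_z$. By Lemma 2.2, the pattern is $Q$-stable, and it is strict when $F_z>0$.

At $z_{\min}$, formula (5.1) shows that $|t_+|+|t_-|$ is comparable to $\delta^2S$. Here $S\to\infty$ and $S=O(\log(1/\delta))$, so $e\to0$. Proposition 4.1(2) gives $\min(m_+,m_-)\,S\sim2\log(1/\delta)$. By Lemma 4.1, the lap of type $\sigma$ has length asymptotic to $\delta S/|u_\sigma-a|$. This gives the formula for $X_{\min}$. $\square$

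## 6. Long Waves

Here $h\ge h_*$. A $Q$-stable state is described by its core profiles $\rho_j$. They solve (4.1) on $|w|\le w_*$, with the boundary condition

$$
\delta^2\partial_\nu\rho_j+\Phi_{\sigma_j}=0 \tag{6.1}
$$

at each end. Here $\partial_\nu$ is the outward derivative, and $\Phi$ is evaluated at the two end values of the adjacent turn.

We apply (4.2) with breaks at $\pm w_*$ and on a fine mesh in the cores, and let the mesh size tend to zero. This gives

$$
\mathcal Q(y):=\sum_j\int_{-w_*}^{w_*}\big(\delta^2y_j'^2+n_\rho y_j^2\big)\,dw+\sum_{\rm turns}\langle D\Phi\,\hat y,\hat y\rangle\ge0 \tag{6.2}
$$

for all square-summable families $y_j\in H^1$. The vector $\hat y$ contains the two values of $y$ at the ends of the turn.

A core of type $\sigma$ is a *fold core* if $h\ge h^\sigma-w_*^2$. There are none in Case B. By Lemmas 4.1 and 4.2, all $Q$-stable states with a given $h$ satisfy $\rho_j=\bar\rho(K(w))+o(1)$ on the cores. For small $w_*$, the following therefore holds along these profiles and between any two of them:

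$$
\begin{aligned}
&n_{\rho\rho}\ge c&&\text{in fold cores},\\
&n_\rho\ge c&&\text{in all other cores, and in fold cores for }|w|\ge w_*/2.
\end{aligned} \tag{6.3}
$$

### 6.1 Localization in the fold cores

**Lemma 6.1.** *Let $d=(d_j)$ be the difference of two $Q$-stable states with the same $h$, or a bounded solution of the linearization of (4.1) and (6.1) at one such state. Put $M_j=\max d_j^+$. There is an $E=e^{-c/\delta}$ with the following properties.*

1. *At either end of core $j$, $d_j\le E(M_{j-1}+M_j+M_{j+1})$.*
2. *Call core $j$ active if $M_j>2E(M_{j-1}+M_{j+1})$. An active core is a fold core, the maximum of $d_j$ is attained in $|w|<w_*/2$, and $d_j\ge M_j/2$ on an interval of length $c\delta$.*

*Proof.* In both situations $\delta^2d_j''=\bar n\,d_j$, where $\bar n$ is an average of $n_\rho$. By Proposition 4.2, at the end $w_*$ we have

$$
\delta^2d_j'+\alpha d_j\le e^{-c/\delta}M_{j+1},\qquad\text{with }\alpha\ge c\delta.
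$$

On $[w_*/2,w_*]$, where $\bar n\ge c$, the function

$$
M_j\,\frac{\cosh(c'(w_*-w)/\delta)}{\cosh(c'w_*/2\delta)}+\frac{e^{-c/\delta}}{c\delta}M_{j+1}
$$

is a supersolution for small $c'>0$. The other end is treated in the same way. This proves (1).

In an active core, (1) shows that the maximum is attained in the interior. At that point $d_j'=0$ and $\bar n\le0$. The first two assertions of (2) follow from (6.3), and the last from $|\bar n|\le C$. $\square$

Let $\theta_j>0$ be weights whose consecutive ratios are bounded, and put $\Sigma=\sum_j\theta_j^2M_j^3$. The inactive cores contribute only $O(E^3)\Sigma$ to this sum. So do the cubes of all the end values of $d^+$.

**Proposition 6.1.** *For each $h\ge h_*$ there is at most one normalized $Q$-stable state.*

*Proof.* Let $d=\tilde\rho-\rho$ be the difference of two such states, and let $\theta_j=e^{-|j|/R}$. Subtract their equations, multiply by $\theta_j^2d_j^+$, integrate, and sum over $j$.

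The off-diagonal derivatives of $\Phi$ are nonpositive. So at an end of type $\sigma$ where $d>0$,

$$
\Phi_\sigma(\tilde r)-\Phi_\sigma(r)\ge\Phi_\sigma(r+\hat d^+)-\Phi_\sigma(r)\ge(D\Phi\,\hat d^+)_\sigma-C\delta^{-C}|\hat d^+|^2.
$$

In the cores, $n(\tilde\rho)-n(\rho)-n_\rho(\rho)d$ is at least $cd^2$ in fold cores and at least $-Cd^2$ in the others. By Lemma 6.1, an active core contributes at least $c\delta\,\theta_j^2M_j^3$ to the cubic terms, and the remaining cubic terms are exponentially small relative to $\Sigma$. Hence

$$
0\ge\mathcal Q(d^+,\theta^2d^+)+c\delta\,\Sigma.
$$

The weights are constant on each core, so only the coupling across turns produces a commutator:

$$
\mathcal Q(d^+,\theta^2d^+)\ge\mathcal Q(\theta d^+)-C\sum_j(\theta_j-\theta_{j+1})^2\ge-C/R.
$$

Letting $R\to\infty$ gives $d\le0$. By symmetry, $d=0$. $\square$

### 6.2 Marginal patterns are folds

**Proposition 6.2.** *Suppose that a $Q$-stable mesa pattern with first integral $h_0\ge h_*$ is marginal. Then it has a fold core. All nearby mesa patterns have $h\le h_0$, and there is a strict pattern for every $h$ slightly smaller than $h_0$.*

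*Proof.* The field $\eta_1$ is positive and periodic. So $y=\partial_{p_0}\rho$ is a positive periodic solution of the linearized core problem. Let $M$ be its maximum over the cores. The core in which $M$ is attained is active, and hence it is a fold core. Define

$$
\Gamma_1=\sum_\sigma\Big(\int_0^{w_*}n_h\,y_\sigma\,dw+\partial_h\Phi_\sigma\,y_\sigma(w_*)\Big),
$$

$$
\Gamma_3=\sum_\sigma\Big(\int_0^{w_*}n_{\rho\rho}\,y_\sigma^3\,dw+D^2\Phi_\sigma(\hat y,\hat y)\,y_\sigma(w_*)\Big),
$$

where $n_h=\frac32\rho^{-5/3}>0$. Lemma 6.1 and (6.3) give $\Gamma_1\ge c\delta M$ and $\Gamma_3\ge c\delta M^3$.

We know that $\Theta_{p_0}=0$. If also $\Theta_h=0$, then $\partial_h\rho$ would solve the differentiated core problem with Neumann conditions at $w=0$. Pairing that problem with $y$ would give $\Gamma_1=0$. Hence $\Theta_h\ne0$, and the nearby mesa patterns form a curve $h=h(p_0)$, with $h'=0$ at the given pattern.

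Differentiating the core problem twice along this curve and pairing with $y$ gives $h''\Gamma_1+\Gamma_3=0$. So $h''<0$. It follows that $\Theta_{p_0}=-\Theta_hh'$ changes sign along the curve. By (2.8) and Lemma 2.2, one half of the curve consists of strict patterns. $\square$

## 7. Spectral Stability

By Propositions 5.1 and 6.1, every nonconstant $Q$-stable state is a mesa pattern. We now exclude oscillatory and other instabilities of these patterns. Norms are taken over one period, and $\tau$ is fixed.

**Lemma 7.1.** *Let $\delta$ be small, $\operatorname{Re}\lambda\ge0$ and $\nu\ge0$. If nonzero Bloch functions satisfy $(L+\lambda+\nu)\phi=\chi$ and $\tau\lambda\chi=\chi''-\phi$, then $\tau\|\chi\|^2<\|\phi\|^2$ and $\lambda$ is real.*

*Proof.* We need two facts about the pattern. First, $L\ge-\nu_0$ with $\nu_0=o(1)$. Indeed, by (3.1) the lowest Dirichlet eigenvalue of $L$ on any interval of length $R\delta$ is at least $-o(1)$, and a quadratic partition of unity on this scale costs $O(R^{-2})$.

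Second, the mean of $f'(u)$ is at least $c$. By Lemma 4.1, $f'(u)\ge-o(1)$ outside a fraction $o(1)$ of the period. Moreover, $f'(u)\ge c$ on the fixed fraction of each lap that lies outside the layers and has $K(w)\ge-h_c/2$.

The two equations give

$$
(\lambda+\nu)\|\phi\|^2+\tau\bar\lambda\|\chi\|^2+\langle L\phi,\phi\rangle+\|\chi'\|^2=0. \tag{7.1}
$$

Suppose that $\|\chi\|=1$ and $\|\phi\|^2\le\tau$. The real part of (7.1) shows that $\nu$, $\|\chi'\|$ and $\langle(L+\nu_0)\phi,\phi\rangle$ are $o(1)$, and that $\delta\|\phi'\|\le C$. The Cauchy-Schwarz inequality for the form $L+\nu_0$ then gives

$$
\langle L\phi,\chi\rangle=o(1). \tag{7.2}
$$

Pairing the two equations with $\chi$, we find $(\lambda+\nu)\langle\phi,\chi\rangle=1+o(1)$ and $\langle\phi,\chi\rangle=-\tau\lambda+o(1)$. Hence $\tau\lambda^2\to-1$ and $|\langle\phi,\chi\rangle|\to\sqrt\tau$. Since $\|\phi\|\le\sqrt\tau$, it follows that $\phi=-\tau\lambda\chi+o(1)$ in $L^2$. Therefore

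$$
\langle L\phi,\chi\rangle=-\tau\lambda\int f'(u)|\chi|^2\,dx+o(1).
$$

The period is bounded and $\|\chi'\|=o(1)$, so the integral equals the mean of $f'(u)$ up to $o(1)$. This contradicts (7.2).

Thus $\tau\|\chi\|^2<\|\phi\|^2$. The imaginary part of (7.1) now shows that $\lambda$ is real. $\square$

**Proposition 7.1.** *Every $Q$-stable mesa pattern is stable, and every strict one is diffusively stable.*

*Proof.* By Lemma 7.1, all Bloch eigenvalues with $\operatorname{Re}\lambda\ge0$ are real. For $\xi\ne0$ and $\lambda\ge0$, let $m(\lambda)$ be the lowest eigenvalue of $T(\lambda)$ at Bloch wavenumber $\xi$. It is continuous, and $m(0)\ge0$ by $Q$-stability.

If $\lambda>0$ and $m(\lambda)=-\nu\le0$, then Lemma 7.1 applies to a minimizer $\phi$. It gives

$$
\partial_\lambda\langle T(\lambda)\phi,\phi\rangle=\|\phi\|^2-\tau\|\chi\|^2>0,
$$

so $m$ is strictly smaller just to the left of $\lambda$. A positive eigenvalue $\lambda_0$ would have $m(\lambda_0)\le0$. The minimum of $m$ on $[0,\lambda_0]$ would then be negative and attained at $0$, which is impossible. The case $\xi=0$ follows by continuity of the Bloch eigenvalues. This proves stability.

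Now let the pattern be strict. If (2.3) holds with $\lambda=0$, then $\psi=\chi'$ satisfies $\mathcal A\psi=0$. By Lemma 2.2, $\xi=0$ and $(\phi,\chi)$ is a multiple of $(u',w)$. The linearization is symmetric for the indefinite form $\|\phi\|^2-\tau\|\chi\|^2$, which is positive on this eigenvector by Lemma 7.1. So the eigenvalue $0$ is algebraically simple.

By (7.1) and continuity, its continuation $\lambda(\xi)$ is real for small $\xi$, and it is nonpositive by stability. Put $\psi=\chi'$, which is close to $p$. Then $\psi'=\phi+\tau\lambda\chi$, so Lemma 2.2 and (7.1) give

$$
\theta\xi^2\|\psi\|^2\le Q(\psi)=\langle L\phi,\phi\rangle+\|\chi'\|^2+O(|\lambda|)=O(|\lambda|).
$$

Here the constants may depend on the pattern. Hence $\lambda(\xi)\le-\theta'\xi^2$ for some $\theta'>0$. All remaining Bloch eigenvalues are bounded away from the imaginary axis, by sectoriality and compactness of the range of $\xi$. $\square$

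## 8. Proof of Theorems 1.2 and 1.4

Fix a small $\delta$. Let $I$ be the set of values of $h$, restricted to $h\le h_c-\epsilon$ in Case B, for which a nonconstant $Q$-stable state exists. By Lemma 2.1 and Propositions 5.1, 6.1 and 7.1, these states are exactly the stable nonconstant steady states. There is one for each $h\in I$, up to translation, and it is a mesa pattern. In Case A the constant state is unstable, because $\delta^2k^4+f'(a)k^2+1$ takes negative values.

A locally uniform limit of normalized $Q$-stable states is again normalized and $Q$-stable. With Lemma 3.1 and uniqueness, this shows that $I$ is compact and that the pattern and its period $X(h)$ depend continuously on $h\in I$.

By Proposition 5.2, $I\cap(-\infty,h_*]=[h_{\min},h_*]$, and the pattern at $h_*$ is strict. Every point of $I$ above $h_*$ has a left neighborhood in $I$. For strict patterns this follows from Section 2.3, and for marginal ones from Proposition 6.2. Hence $I$ is an interval $[h_{\min},h_{\max}]$. No interior point is marginal, by Propositions 5.2 and 6.2 and continuity.

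In Case B there are no fold cores, so all patterns with $h>h_{\min}$ are strict. Therefore $h_{\max}=h_c-\epsilon$. Proposition 7.1 and [R] complete the proof of Theorem 1.4.

In Case A, the pattern at $h_{\max}$ must be marginal, since otherwise it would continue to larger $h$. We show next that $X(h)$ is strictly monotone. It is smooth in the interior of $I$. If $X'(h)=0$, then $\psi=\partial_hw$ is a periodic solution of $\mathcal A\psi=0$. By Lemma 2.2 it is a multiple of $p$. This is impossible, because $\omega(p,\psi)=1$.

The asymptotics of $X_{\min}=X(h_{\min})$ are given by Proposition 5.2. In the next section we prove (1.5), and in particular $h_{\max}\to h_c$. Lemmas 4.1 and 4.2 then give $X_{\max}=X(h_{\max})\to X_c$. So $X$ maps $I$ bijectively onto $[X_{\min},X_{\max}]$. Together with Proposition 7.1 and [R], this proves Theorem 1.2. $\square$

## 9. Proof of Theorem 1.3

Consider a fold core of type $\sigma$ in a $Q$-stable state. Put $\alpha=h^\sigma-h$ and $\varrho=\rho-|b_\sigma-a|^{3/2}$. Equation (4.1) has the form

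$$
\delta^2\varrho''=c_1(\varrho)\varrho^2-c_2(\varrho)\big(\tfrac12w^2+\alpha\big), \tag{9.1}
$$

with smooth positive functions $c_1$ and $c_2$. Let $\mu(w)=|w|+|\alpha|^{1/2}+\delta^{2/3}$.

**Lemma 9.1.** *We have $\alpha\ge-C\delta^{4/3}$. For $|w|\le w_*/2$, we have $|\varrho|\le C\mu$, and also $\varrho\ge c\mu$ and $n_\rho\ge c\mu$ wherever $\mu\ge C\delta^{2/3}$.*

*Proof.* Near a point $w_0$, set $\mu=\mu(w_0)$, $w=w_0+\delta\mu^{-1/2}\zeta$ and $\varrho=\mu Z(\zeta)$. Since $\delta\mu^{-1/2}\le\mu$, on bounded $\zeta$-intervals we have $cZ^2-C\le Z''\le CZ^2+C$. Testing the lower bound with the fourth power of a cutoff bounds $Z$ in $L^2_{\rm loc}$. Then $Z''$ is bounded in $L^1_{\rm loc}$, so $Z$ is bounded in $C^1_{\rm loc}$. This proves $|\varrho|\le C\mu$.

If $\delta^{2/3}\ll\mu\ll1$, a subsequence converges to a bounded entire solution of

$$
Z''=c_1(0)Z^2-c_2(0)\beta,\qquad \beta=\lim\big(\tfrac12w_0^2+\alpha\big)/\mu^2.
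$$

Such a solution exists only if $\beta\ge0$. Taking $w_0=0$, and recalling from Lemma 4.2 that $\alpha\ge-o(1)$, we obtain $\alpha\ge-C\delta^{4/3}$. Consequently $\beta>0$ for every such sequence $w_0$.

By (6.2), the limit has nonnegative second variation. As in Lemma 3.2, it is constant or monotone. This equation has no heteroclinic orbit, so $Z$ is the positive equilibrium. This gives the lower bounds when $\mu\to0$. When $\mu$ stays away from zero, they follow from Lemma 4.1. $\square$

Now take $h=h_{\max}$, and let $y>0$ be the field from Proposition 6.2, normalized to have maximum one over the cores. This maximum is attained in a fold core, at a point where $n_\rho\le0$. By Lemma 9.1, $\mu\le C\delta^{2/3}$ there. Let $\sigma$ be the type of this core, and rescale by

$$
w=\sqrt{2\gamma_\sigma}\,\delta^{2/3}Y,\qquad \sigma(u-b_\sigma)=\Big(\frac{2\gamma_\sigma}{|b_\sigma-a|\,|f''(b_\sigma)|}\Big)^{1/2}\delta^{2/3}U,\qquad \alpha=\gamma_\sigma\delta^{4/3}A.
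$$

The constant $\gamma_\sigma$ in (1.5) is the one for which (9.1) converges to (1.4) under this scaling.

By Lemma 9.1, along a subsequence $(A,U)$ converges to a solution of (1.4) with $U\ge c|Y|$ for large $|Y|$. Also, $y$ converges to a bounded positive solution of $\varphi''=2U\varphi$, which must decay exponentially.

Let $(\tilde A,\tilde U)$ be any solution of (1.4), and put $d=\tilde U-U$. Then $d''-2Ud=d^2-(\tilde A-A)$. Pairing with $\varphi$, much as in the fold analysis of [KWW], gives

$$
(\tilde A-A)\int\varphi\,dY=\int d^2\varphi\,dY.
$$

So $A=A_c$ is the least value for which (1.4) is solvable, and $U=U_c$ is the only solution at this value. In particular, the limit does not depend on the subsequence.

The same computation with $d=|Y|-U_c$, where the corner produces a Dirac mass, gives

$$
A_c\int\varphi\,dY=-2\varphi(0)-\int d^2\varphi\,dY<0.
$$

Furthermore, $\int U_c\varphi\,dY=\frac12\int\varphi''\,dY=0$, so $U_c$ takes negative values.

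We have shown that $h_{\max}=h^\sigma+|A_c|\gamma_\sigma\delta^{4/3}+o(\delta^{4/3})$ for the type $\sigma$ that carries the maximum of $y$. For the other type, the rescaled parameter $A$ is bounded below by Lemma 9.1. Each of its finite limits admits a solution of (1.4), so it is at least $A_c$. This proves (1.5). For any type that attains the minimum in (1.5), we have $A\to A_c$, and so the profile converges to $U_c$.

Since $\min U_c<0$, the slow segment of the pattern at $h_{\max}$ enters the center sheet. By continuity, so do those of the patterns with $h$ slightly smaller than $h_{\max}$. These are nonlinearly stable by Section 8. $\square$

## 10. An Example: The van der Pol PDE

The system studied in [VDK] and [JKV] is

$$
U_t=d\,U_{xx}+V-\tfrac13U^3+U,\qquad V_t=V_{xx}+\varepsilon(a-U).
$$

Replacing $x$ by $\sqrt\varepsilon\,x$ gives (1.1) with $\delta=\sqrt{\varepsilon d}$ and $\tau=1/\varepsilon$. Here $W=\frac1{12}(u^2-3)^2$, $b_\pm=\pm1$ and $u_\pm=\pm\sqrt3$. The Turing points are $|a|=\sqrt{1-2\delta}$.

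By Theorem 1.1, every stable nonconstant steady state has $\sup u-\inf u\ge2\sqrt3-o(1)$. This is consistent with the supercritical bifurcations described in [JKV], since for this model they occur only for $\delta>8/25$.

For fixed $|a|<1$, we find $h_c=1-\frac23|a|$, and Theorems 1.2 and 1.3 give

$$
X_{\min}\sim\frac{2\sqrt6}{\sqrt3-|a|}\,\delta\log\frac1\delta,\qquad h_{\max}=1-\tfrac23|a|+|A_c|\Big(\frac{(1-|a|)^5}{4}\Big)^{1/3}\delta^{4/3}+o(\delta^{4/3}).
$$

For $a=0$, the singular canard is $|w|=(u^2-1)/\sqrt2$, and $X_c=4\sqrt2(\sqrt3-1)$.

By Theorem 1.4, a family of nonlinearly stable large-amplitude patterns exists at the Turing points themselves. For $1<|a|<\sqrt3$, it coexists with the stable homogeneous state.

## Appendix A. The proof of Lemma 3.1

The maximum principle gives $f(\sup u)\le\sup v$ and $f(\inf u)\ge\inf v$. Let $N=\sup|v|$, and suppose that $N$ is large. By Hypothesis 1.1, $|u|\le CN$. Hence $|v''|\le CN$ and $|v'|\le CN$.

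Assume $N=\sup v$, the other case being symmetric. Choose $x_0$ with $v(x_0)\ge\frac34N$ and $v''(x_0)\le1$. Then $u(x_0)\le a+1$, and $v\ge N/2$ for $|x-x_0|\le c$. For large $N$ we also have $f\le N/4$ on $(-\infty,a+2]$.

Move away from $x_0$ in a direction in which $u$ is initially nonincreasing. Then $\delta^2u''\le-N/4$ persists over the distance $c$, so

$$
u(x)\le a+1-\frac{N(x-x_0)^2}{8\delta^2}.
$$

For small $\delta$ this contradicts $|u|\le CN$. Thus $u$ and $v$ are uniformly bounded. The bounds on $w$ and $\delta u'$ follow by interpolation. $\square$

## Appendix B. The proofs of Propositions 4.1 and 4.2

Using the oriented variables, we may take $\sigma=+$. Primes denote derivatives with respect to $s=(w+z_0)/\delta$.

**Step 1. The layer as a boundary condition.** In the variable $\zeta=x/\delta$, an orbit leaving a turning point solves

$$
p_{\zeta\zeta}=f(a+p)-v,\qquad s_\zeta=p,\qquad v_\zeta=-\delta z_0+\delta^2s,
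$$

with initial data $p=s=0$, $p_\zeta=\sqrt{2W(a)+2K(z_0)}$ and $v=v_0$. It depends smoothly on $v_0$ and on $\pi_0=(K(z_0),\delta z_0,\delta^2)$.

For $\pi_0=0$, equation (1.2) reads $v_0=W(a+p)/p-\frac29\rho'^2$. The value $v_0=0$ gives the kink $\rho_0(s)$, which increases exponentially fast to $\rho_\infty=\bar\rho(0)$. Differentiating $s=\int_0^\rho d\rho/\rho'$ with respect to $v_0$ gives

$$
-\partial_{v_0}\rho=\tfrac94\,\rho_0'(s)\int_0^s(\rho_0')^{-2}.
$$

This is a positive, unbounded solution of $y''=n_\rho y$, and $n_\rho\to m_\sigma^2$ as $s\to\infty$. So it is eventually increasing. Fix $s_*$ so that its derivative at $s_*$ is positive and $n_\rho(\cdot,0)>0$ on $[\rho_0(s_*),\rho_\infty]$.

For small $(v_0,\pi_0)$, the data at $s_*$ then satisfy

$$
\rho'=B(\rho,\pi_0),\qquad v_0=\beta(\rho,\pi_0),
$$

with smooth functions such that $B>0$, $B_\rho>0$ and $\beta_\rho<0$. Also, $n<0$ at $s_*$.

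**Step 2. Existence and uniqueness.** Put $k(s)=K(-z_0+\delta s)$ and $\pi_1=(K(z_1),\delta z_1,\delta^2)$. A lap corresponds to a solution of

$$
\rho''=n(\rho,k(s)),\qquad \rho'(s_*)=B(\rho(s_*),\pi_0),\qquad -\rho'(S-s_*)=B(\rho(S-s_*),\pi_1). \tag{B.1}
$$

Modify $n$ and $B$ outside neighborhoods of the values taken on the kink, so that $c\le n_\rho,B_\rho\le C$ everywhere and all derivatives are bounded. The modified problem is the Euler-Lagrange equation of a strictly convex functional. It has a unique solution, which depends smoothly on the data.

By the maximum principle, the Green's function of its linearization and the first derivative of that function are bounded by $Ce^{-c|s-\tilde s|}$. The influence of the boundary data decays at the same rate. Comparison with $\rho_0(s)+\rho_0(S-s)-\rho_\infty$ gives

$$
\big|\rho(s)-\rho_0(s)-\rho_0(S-s)+\rho_\infty\big|\le C(\kappa+\delta+e^{-cS}). \tag{B.2}
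$$

So for small $\kappa_0$ and large $S_0$, the solution lies where nothing was modified, and it defines a lap. By Lemma 4.1, the laps of $Q$-stable states lie in the same region, so they coincide with these solutions. Reflection invariance follows from uniqueness.

**Step 3. Derivatives at fixed $S$.** Let $\delta\to0$ and $S\to\infty$. Near the left end, $\rho$ and $\partial_h\rho$ converge to bounded solutions of autonomous half-line problems. These solutions are unique by the maximum principle. The limit of $\rho$ is the orbit on the stable manifold of the saddle $p=P_\sigma(K(z_0))$, along which $v=V_\sigma(K(z_0))$. The limit of $\partial_h\rho$ is the $h$-derivative of this orbit. This proves the first assertions of Proposition 4.1(1), including the bounds on $\partial_h\mathcal V_\sigma$.

The operator $\partial+z_0\partial_h$ maps $k$ to $-\delta s$, $\pi_0$ to $O(\delta)$, and $\pi_1$ to $O(\delta S)$. The exponential bounds give $(\partial+z_0\partial_h)\mathcal V_\sigma=O(\delta)$.

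Next, $\partial^2+\partial_h$ annihilates $k$, $\pi_0$ and $\pi_1$. The first $\partial$-derivatives of these quantities, and hence of $\rho$, are $O(|z_0|+|z_1|+\delta)$. So $(\partial^2+\partial_h)\rho$ solves the linearized problem with data that are quadratic in these derivatives. This gives the estimate for $\partial^2\mathcal V_\sigma$.

**Step 4. The coupling coefficient.** Let $y$ be the Jacobi field with $\dot z_0=0$ and $\dot v_0=-1$. Then $y(s_*)=-1/\beta_\rho>0$, and $R=y'/y$ solves

$$
R'+R^2=n_\rho,\qquad R(s_*)=B_\rho.
$$

Hence $c\le R\le C$, which proves Proposition 4.1(3). By (B.2), the means of $|R-m_\sigma|$, $|R'|$ and $|\rho''|$ over $[s_*,S-s_*]$ are $O(e)$.

Varying the right boundary condition in (B.1) gives

$$
y'+B_\rho y=\Gamma\dot S\quad\text{at }S-s_*,\qquad \Gamma=-n+BB_\rho+O(\delta)\ge c.
$$

Since $t=\dot v_0/\dot S$, we obtain

$$
t=\beta_\rho\big|_{s_*}\cdot\frac{\Gamma}{R+B_\rho}\Big|_{S-s_*}\cdot\exp\Big(-\int_{s_*}^{S-s_*}R\,ds\Big). \tag{B.3}
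$$

Thus $t<0$ and $\log|t|=-(m_\sigma+O(e))S$. The derivatives $\partial\rho$ and $\partial R$ are bounded, so $\partial\log|t|=O(S)$.

To differentiate with respect to $S$ at fixed $z_0$, put $l=S-2s_*$ and $\vartheta=(s-s_*)/l$. Let a dot now denote the $S$-derivative at fixed $\vartheta$. Then

$$
\dot\rho''-n_\rho\dot\rho=\frac2l\rho''+\vartheta\,n_kk',\qquad \dot R'+2R\dot R=\frac1lR'+n_{\rho\rho}\dot\rho+\vartheta\,n_{\rho k}k',
$$

with boundary and initial data of size $O(e)$. The function $k$ is quadratic and $|k|\le\kappa$, so $\int|k'|\le4\kappa$. The right side of the first equation is therefore $O(e)$ in $L^1$, and $\dot\rho=O(e)$ in $L^1\cap L^\infty$. The second equation then gives the same bound for $\dot R$.

Consequently, the logarithmic derivative of the prefactor in (B.3) is $O(e)$, and

$$
\frac d{dS}\int R\,ds=\int\dot R\,ds+\frac1l\int R\,ds=m_\sigma+O(e).
$$

Finally, evaluate $\omega$ on the two fields $\partial_{z_0}$ and $\partial_{z_1}$ at both turning points. The two values are $t(z_0,z_1)/\delta$ and $t(z_1,z_0)/\delta$, so $t$ is symmetric. This completes the proof of Proposition 4.1.

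**Step 5. Turns.** A turn consists of two flanks, one of each type. Up to reflection, each flank runs from a turning point $w=-z$ to $w=-w_*$, where $z$ lies in a fixed small neighborhood of $\sqrt{2h}$.

For one flank we solve (B.1) with the right boundary condition replaced by $\rho=r$ at $s=S:=(z-w_*)/\delta$. On the range of $k$ that occurs, $n_\rho(\bar\rho(k),k)\ge c$. So we can modify $n$ outside a neighborhood of this slow curve and of the tail of the kink, and obtain a unique solution as in Step 2.

As $\delta\to0$, its limits under translation are unique by the maximum principle. They are the orbit from Step 3, the constants $\bar\rho(k)$, and the monotone orbit from $r$ to $\bar\rho(K(w_*))$. So the solution lies in the unmodified region. By Lemmas 4.1 and 4.2, so do the flanks of $Q$-stable states, and hence all nearby flanks.

Let $\mathcal V_\sigma(z,r,h)$ be the oriented $v$ at the turning point, and let $\Phi_\sigma=\delta\rho'(S)$. Here $S\ge c/\delta$, so the right boundary has an exponentially small influence on $\mathcal V_\sigma$. Steps 3 and 4 give

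$$
\mathcal V_\sigma=V_\sigma(K(z))+o(1),\qquad \partial_z\mathcal V_\sigma\ge c,\qquad -e^{-c/\delta}\le\partial_r\mathcal V_\sigma<0,\qquad \partial_r\Phi_\sigma=\delta R(S)\ge c\delta.
$$

Evaluating $\omega$ on the fields $\partial_z$ and $\partial_r$ at the two ends of the flank gives $\partial_z\Phi_\sigma=\frac94\partial_r\mathcal V_\sigma$.

The matching condition $\mathcal V_++\mathcal V_-=0$ therefore has a unique smooth solution $z(r_+,r_-,h)$. After substituting it, we find

$$
\frac{\partial\Phi_\sigma}{\partial r_{\sigma'}}=\delta R(S)\,\mathbf 1_{\sigma=\sigma'}-\frac94\,\frac{\partial_r\mathcal V_\sigma\,\partial_r\mathcal V_{\sigma'}}{\partial_z(\mathcal V_++\mathcal V_-)}.
$$

This gives the stated signs, symmetry and bounds for $D\Phi$. For the remaining derivatives, rescale the flank to a fixed interval as in Step 4. Each differentiation with respect to $z$, $r$ or $h$ then costs at most a fixed power of $\delta^{-1}$. This completes the proof of Proposition 4.2. $\square$
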